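\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumerate, amsmath, amssymb, amsthm, a4wide}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LS}{\mathbb{S}}
\newcommand{\PT}{\mathbb{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bv}[1]{\boldsymbol{#1}}
\newcommand{\one}{\bv{1}}
\newcommand{\dotprod}[2]{\langle\, #1 \mid #2 \,\rangle}
\newcommand{\defn}[1]{\textsl{#1}}
\newcommand{\HP}{\mathrm{Hoch}(m,n)}
\DeclareMathOperator{\shade}{shade}
\DeclareMathOperator{\tree}{tree}
\DeclareMathOperator{\Sh}{Sh}

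\title{Hochschild polytopes from suffix maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
V.~Pilaud and D.~Poliakova showed that the $m$-lighted $n$-shades label the faces of a polytope obtained by removing facets from the $(m,n)$-multiplihedron, that its oriented graph is the Hasse diagram of a lattice, and that the shadow map from painted trees onto this lattice preserves meets.
We give a short elementary proof of these results, based on replacing the last $n$ coordinates of a vector by their suffix maxima.
On linear functionals, this operation finds the optimal face of the polytope directly.
On permutations, it gives an order preserving retraction, which exhibits the lattice as an induced subposet of the weak order.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{Introduction}

Two classical facts about permutations and binary trees have very short proofs.
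The faces of the permutahedron are found by sorting the coordinates of a linear functional and summing by parts, as in the greedy algorithm of J.~Edmonds~\cite{Edm70}.
The Tamari order is a lattice because it is a retract of the weak order, following A.~Bj\"orner and M.~Wachs~\cite[Sect.~9]{BW97}; a similar retraction was used for the multiplihedron in~\cite{FLS10}.
We show that both arguments apply to Hochschild polytopes, provided that one takes suffix maxima before sorting.

These polytopes were introduced by V.~Pilaud and D.~Poliakova~\cite{PP25} in answer to a question of F.~Chapoton on the Hochschild lattice~\cite{Cha20, Com21}.
Their main result, whose vocabulary is recalled below, consists of four assertions.
\begin{itemize}
\item The right rotations on unary $m$-lighted $n$-shades are the cover relations of a lattice, which is the Hochschild lattice for~$m = 1$ (Proposition~\ref{prop:lattice} and Corollary~\ref{coro:Hochschild}).
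\item The shadow map from binary $m$-painted $n$-trees to this lattice is a surjective meet semilattice morphism (Proposition~\ref{prop:shadow}).
\item Some of the facet inequalities of the $(m,n)$-multiplihedron of~\cite{CP24} define a polytope~$\HP$ with explicit vertices, whose faces and normal cones are described by all $m$-lighted $n$-shades (Remark~\ref{rem:multiplihedron} and Propositions~\ref{prop:faces} and~\ref{prop:fan}).
\item The graph of~$\HP$, oriented in the standard linear direction, is the right rotation digraph (Proposition~\ref{prop:graph}).
\end{itemize}

In~\cite{PP25}, all four are reached through painted trees.
The lattice arises as a quotient of the painted tree lattice of~\cite{CP24}, using a criterion for semilattice congruences.
The fan arises by comparison with the normal fan of the multiplihedron.
It is then realized using the polytopality criterion of~\cite[Thm.~4.1]{HLT11}, which requires computing the vertex--facet incidences and the edge vectors.
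There is a second route to the fan and its realization: S.~Choi and Y.~Yoon~\cite{CY24} identified~$\HP$ combinatorially as a nestohedron, and their building set is closed under intersection, so that a theorem of V.~Pilaud on removahedra~\cite{Pil17} applies.
This route rests on the theory of nested fans, together with either the same polytopality criterion or a Minkowski decomposition, and it does not give the lattice statements.

Our proof starts from the observation that every vector of~$\R^{m+n}$ has a shade, which can be read from its suffix maxima (Lemma~\ref{lem:partition}).
For the lattice, we note that the inversions of the suffix maxima depend monotonically on those of the vector.
For the polytope, we note that suffix maxima express any linear functional as a positive combination of facet normals, and we exhibit a point lying on exactly these facets.
Neither argument involves painted trees, a congruence, a previously constructed fan, or a polytopality criterion.
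As a by-product, two shades can be compared by inclusion of inversion sets, which gives the explicit description of the order wished for in~\cite[Sect.~3.3]{PP25}.

We assume the basic properties of the weak order and of normal cones.
From~\cite{CP24}, we take only what is needed to state the second and third assertions: the painted tree lattice and the list of facets of the multiplihedron.
From~\cite{PP25}, we take only definitions, and we do not revisit its enumerative results or its cubic realizations.
Section~\ref{sec:combinatorics} proves the first two assertions, and Section~\ref{sec:polytopes} proves the last two.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Lighted shades and permutations}
\label{sec:combinatorics}

After recalling lighted shades (Section~\ref{subsec:shades}), we attach one to each vector (Section~\ref{subsec:suffix}).
Restricting to permutations then yields the rotation lattice (Section~\ref{subsec:lattice}) and the properties of the shadow map (Section~\ref{subsec:shadow}).

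Fix~$m, n \ge 0$ with~$d := m+n \ge 1$.
The elements of~$[d]$ are called \defn{letters}.
A letter~$i$ is a \defn{light} if~$i \le m$, and is \defn{dark} otherwise.
We set
\[
R(i) := \{i\} \text{ if $i$ is a light,}
\qquad\text{and}\qquad
R(i) := \{i, i+1, \dots, d\} \text{ if $i$ is dark.}
\]
A set~$J \subseteq [d]$ is \defn{closed} if~$R(i) \subseteq J$ for all~$i \in J$, that is, if its dark letters form a possibly empty final interval of~$[d]$.

\subsection{$m$-lighted $n$-shades}
\label{subsec:shades}

The next three definitions restate those of~\cite[Sect.~1.2]{PP25}.

\begin{definition}
An \defn{$m$-lighted $n$-shade} (or just \defn{shade})~$\LS$ is a stack of \defn{levels}, each carrying a tuple of positive integers and a set of lights, not both empty.
The entries of all tuples sum to~$n$, and each light lies on exactly one level.
\end{definition}

Read from top to bottom and from left to right, the entries form a composition of~$n$, which splits~$\{m+1, \dots, d\}$ into consecutive intervals.
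We place each interval on the level of its entry.
These intervals and the singletons~$\{i\}$ for~$i \in [m]$ are the \defn{blocks} of~$\LS$.
The \defn{head}~$h(i)$ of a letter~$i$ is the largest letter of its block, so that~$h(i) \in R(i)$.
We number the levels~$1, \dots, k$ \emph{from bottom to top}, write~$\lambda(i)$ for the level of the letter~$i$, and set
\[
J_\ell := \{i \in [d] \mid \lambda(i) \le \ell\}
\qquad\text{and}\qquad
M := \{p \in [d] \mid h(p) \ne p\}.
\]
A shade is then the same thing as
\begin{enumerate}[(a)]
\item a chain of closed sets~$\varnothing \subsetneq J_1 \subsetneq \dots \subsetneq J_k = [d]$, together with
\item a set~$M$ of dark letters~$p < d$, each lying on the same level as~$p+1$.
\end{enumerate}
Indeed, the dark letters of each level form an interval by~(a), and we recover the blocks by splitting these intervals after each letter not in~$M$.
Note that~(a) means that~$\lambda(j) \le \lambda(i)$ whenever~$j \in R(i)$.

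\begin{definition}
The \defn{preposet} of~$\LS$ is given by~$i \preccurlyeq_\LS j$ if either~$i = j$, or~$j$ is a head and~$\lambda(i) \le \lambda(j)$.
The \defn{coarsening poset} orders the shades by inclusion of their preposets.
The \defn{rank} of~$\LS$ is its number of blocks minus its number of levels, namely~$d - |M| - k$.
\end{definition}

\begin{definition}
\label{def:rotations}
A shade is \defn{unary} if each level consists of one block.
A \defn{right rotation} of a unary shade is one of the following moves:
\begin{enumerate}[(i)]
\item split an entry~$s+t$ into two entries~$s, t \ge 1$ on consecutive levels,
\item move a light above the entry lying just above it,
\item move a light above a larger light lying just above it.
\end{enumerate}
\end{definition}

\subsection{Suffix maxima}
\label{subsec:suffix}

The \defn{preposet cone} of~$\LS$ is~$K(\LS) := \{\bv{c} \in \R^d \mid c_i \le c_j \text{ if } i \preccurlyeq_\LS j\}$.
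Its relative interior~$K^\circ(\LS)$ consists of the vectors~$\bv{c}$ for which there are reals~$\gamma_1 < \dots < \gamma_k$ such that
\begin{equation}
\label{eq:openCone}
c_i = \gamma_{\lambda(i)} \text{ for } i \notin M
\qquad\text{and}\qquad
c_p < \gamma_{\lambda(p)} \text{ for } p \in M.
\end{equation}
In particular, $\dim K(\LS) = k + |M|$.

\begin{definition}
The \defn{suffix maxima} of~$\bv{c} \in \R^d$ are the numbers~$\bar c_i := \max \{c_j \mid j \in R(i)\}$ for~$i \in [d]$.
\end{definition}

\begin{lemma}
\label{lem:partition}
Each~$\bv{c} \in \R^d$ lies in~$K^\circ(\LS)$ for exactly one shade~$\LS$, denoted by~$\shade(\bv{c})$.
Its levels group the letters~$i$ by increasing value of~$\bar c_i$, and~$M = \{p \mid c_p < \bar c_p\}$.
\end{lemma}

\begin{proof}
If~$\bv{c} \in K^\circ(\LS)$, then~$\bar c_i = \gamma_{\lambda(i)}$ because~$h(i) \in R(i) \subseteq J_{\lambda(i)}$.
Hence~$\LS$ is as described.
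Conversely, any~$\bv{c}$ satisfies~$\bar c_p = \max(c_p, \bar c_{p+1})$ for~$m < p < d$, and~$\bar c_p = c_p$ for the other letters.
So the described data satisfy~(a) and~(b), and~\eqref{eq:openCone} holds where the~$\gamma_\ell$ are the distinct suffix maxima.
\end{proof}

\begin{example}
For~$(m,n) = (2,4)$, the vector~$(2,5,5,0,5,1)$ has suffix maxima~$(2,5,5,5,5,1)$.
Thus~$J_1 = \{6\}$, $J_2 = \{1,6\}$, $J_3 = [6]$ and~$M = \{4\}$.
From the top, its shade has the tuple~$(1,2)$ with the light~$2$, then the light~$1$, and then the tuple~$(1)$.
\end{example}

\subsection{Rotation lattice}
\label{subsec:lattice}

We write the permutations of~$[d]$ as words.
An \defn{inversion} is a pair of letters~$(i,j)$ with~$i < j$ where~$j$ appears before~$i$, and an \defn{ascent} is a factor~$ij$ with~$i < j$.
The \defn{weak order} is the inclusion order of inversion sets.
It is a lattice, and its cover relations consist in swapping an ascent~\cite[Sects.~3.1 \& 3.2]{BB05}.

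Let~$\shade(\sigma)$ be the shade of the vector~$(\sigma^{-1}(1), \dots, \sigma^{-1}(d))$ of positions of the letters in~$\sigma$.
It is unary by~\eqref{eq:openCone}, since these positions are distinct.
By Lemma~\ref{lem:partition}, it is the only unary shade~$\LS$ such that~$\sigma$ is a linear extension of~$\preccurlyeq_\LS$.

\begin{definition}
\label{def:word}
The \defn{reading word}~$w(\LS)$ of a unary shade~$\LS$ lists its blocks from bottom to top, each in increasing order.
Its inversions, also called the inversions of~$\LS$, are the pairs~$(i,j)$ with~$i < j$ and~$\lambda(i) > \lambda(j)$.
We write~$\LS \le \LS'$ when~$w(\LS) \le w(\LS')$ in the weak order.
\end{definition}

As~$w(\LS)$ is a linear extension of~$\preccurlyeq_\LS$, we have~$\shade(w(\LS)) = \LS$.
In particular, $\le$ is a partial order.

\begin{lemma}
\label{lem:monotone}
If~$\sigma \le \tau$ in the weak order, then~$\shade(\sigma) \le \shade(\tau)$.
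\end{lemma}

\begin{proof}
Let~$i < j$.
By Lemma~\ref{lem:partition}, the pair~$(i,j)$ is an inversion of~$\shade(\sigma)$ if and only if some letter of~$R(i) \smallsetminus R(j)$ appears in~$\sigma$ after all letters of~$R(j)$.
Such a letter is smaller than all letters of~$R(j)$, so it also appears after them in~$\tau$.
\end{proof}

\begin{proposition}
\label{prop:lattice}
The order~$\le$ on unary $m$-lighted $n$-shades is a lattice, and its Hasse diagram is the right rotation digraph.
\end{proposition}

\begin{proof}
The first claim is the usual argument on retracts.
By Lemma~\ref{lem:monotone}, $\shade(w(\LS) \wedge w(\LS'))$ is a lower bound of~$\LS$ and~$\LS'$.
Any lower bound~$\LS''$ satisfies~$w(\LS'') \le w(\LS) \wedge w(\LS')$, and thus~$\LS'' \le \shade(w(\LS) \wedge w(\LS'))$ by the same lemma.
So meets exist, and joins exist dually.

For the second claim, consider an ascent~$ij$ of~$w(\LS)$.
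Either it lies inside a block, or~$\lambda(i) < \lambda(j)$, which forces~$j \notin R(i)$, so that~$i$ is a light.
The ascents of~$w(\LS)$ therefore correspond to the right rotations of~$\LS$, of type~(i) in the first case and of type~(ii) or~(iii) in the second.
Let~$\LS^{ij}$ be the result of the rotation at~$ij$.
Its reading word is obtained by replacing the factor~$XY$ of~$w(\LS)$ by~$YX$, where~$X$ is the part of the block of~$i$ up to~$i$, and~$Y$ is the part of the block of~$j$ from~$j$ on.
The rotation thus adds the inversions~$X \times Y$.
It inverts no ascent of~$w(\LS)$ other than~$ij$, so the shades~$\LS^{ij}$ are larger than~$\LS$ and pairwise incomparable.

Now any~$\LS' > \LS$, with level function~$\lambda'$, inverts some ascent~$ij$ of~$w(\LS)$.
For~$x \in X$ and~$y \in Y$, we have~$i \in R(x)$ and~$y \in R(j)$, so that
\[
\lambda'(x) \ge \lambda'(i) > \lambda'(j) \ge \lambda'(y).
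\]
Hence~$\LS' \ge \LS^{ij}$.
The shades~$\LS^{ij}$ are therefore exactly those covering~$\LS$.
\end{proof}

\begin{example}
For~$(m,n) = (1,3)$, the rotation lattice is the subposet of the weak order induced by
\[
1234,\ 1342,\ 1423,\ 1432,\ 2341,\ 3412,\ 3421,\ 4123,\ 4132,\ 4231,\ 4312,\ 4321.
\]
The permutations~$2413$ and~$4123$ have the same shade, while their meet~$1243$ has a different one.
So the retraction does not preserve meets, and the proof above does not need it to.
\end{example}

A \defn{triword} is a word on~$\{0,1,2\}$ which does not start with~$2$ and has no~$1$ to the right of a~$0$.
The \defn{Hochschild lattice} consists of the triwords of length~$n$, compared componentwise~\cite{Com21}.
We follow the convention of~\cite{PP25}, where the components decrease as one goes up.

\begin{corollary}
\label{coro:Hochschild}
For~$m = 1$, the rotation lattice is isomorphic to the Hochschild lattice.
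\end{corollary}

\begin{proof}
For a dark letter~$p$, set~$u_p := 2$ if~$p$ is not the first letter of its block.
Otherwise, set~$u_p := 1$ if~$p$ is above the light, and~$u_p := 0$ if it is below.
Then~$\LS \mapsto u_2 \cdots u_d$ is a bijection to triwords.
We have~$u_p \le 1$ (resp.~$u_p = 0$) if and only if~$(q,p)$ is an inversion for all~$1 < q < p$ (resp.~for all~$1 \le q < p$).
Hence~$\LS \le \LS'$ implies~$u_p \ge u'_p$ for all~$p$.
The converse holds because a pair of dark letters~$p < q$ is an inversion if and only if~$u_r \le 1$ for some~$p < r \le q$, while~$(1,q)$ is an inversion if and only if~$u_r = 0$ for some~$r \le q$.
\end{proof}

\subsection{Shadow map}
\label{subsec:shadow}

Painted trees are needed only in this subsection, and only the binary ones.

\begin{definition}[{\cite[Sect.~3.1]{CP24}}]
A \defn{binary $m$-painted $n$-tree}~$\PT$ is a plane tree, rooted at the top, with $n$ binary nodes labeled~$m+1, \dots, d$ in inorder.
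Its other internal nodes are unary, and are partitioned into $m$ \defn{cuts} labeled bijectively by the lights.
Each path from the root to a leaf meets each cut once, and all these paths meet the cuts in the same order.
The partial order~$\preccurlyeq_\PT$ on~$[d]$ is generated by~$i \preccurlyeq_\PT j$ when~$i$ lies below~$j$ on such a path.
A \defn{right rotation} is one of the following moves:
\begin{enumerate}[(i)]
\item rotate the edge between a binary node and its left child, when this child is binary,
\item lift a cut above a binary node whose two children belong to this cut,
\item exchange two cuts with nothing between them, when the lower one has the smaller label.
\end{enumerate}
\end{definition}

By~\cite[Sect.~3]{CP24}, the right rotations generate a lattice order on these trees, again denoted by~$\le$.

We recall how these trees relate to permutations.
Each permutation~$\sigma$ is a linear extension of~$\preccurlyeq_\PT$ for exactly one tree~$\PT =: \tree(\sigma)$.
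Indeed, the highest binary node must be the last dark letter of~$\sigma$, the two subtrees are determined recursively, and~$\sigma$ then dictates where each cut meets each path.
Swap now an ascent~$ij$ of~$\sigma$.
If~$i$ and~$j$ are incomparable in~$\preccurlyeq_\PT$, the tree is unchanged.
Otherwise $j$ covers~$i$, and the tree undergoes a right rotation, of type~(i), (ii) or~(iii) according to whether none, one or both of~$i,j$ are lights.
Every right rotation arises in this way, since it reverses a cover relation of~$\preccurlyeq_\PT$, whose two letters are adjacent in some linear extension.

\begin{definition}[{\cite[Sect.~1.3]{PP25}}]
The \defn{shadow}~$\Sh(\PT)$ is the unary shade read along the path from the root to the rightmost leaf of~$\PT$.
A unary node gives the light of its cut, and a binary node gives an entry equal to the number of leaves of its left subtree.
\end{definition}

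The heads of~$\Sh(\PT)$ are the labels along this path, and every other letter lies in the left subtree of its head.
Therefore~${\preccurlyeq_{\Sh(\PT)}} \subseteq {\preccurlyeq_\PT}$, so that
\begin{equation}
\label{eq:factorization}
\Sh(\tree(\sigma)) = \shade(\sigma)
\end{equation}
for every permutation~$\sigma$.
The trees~$\tree(w(\LS))$ in the next proof are the trees with left combs which appear in~\cite{PP25} as the minima of the shadow fibers.

\begin{proposition}
\label{prop:shadow}
The shadow map is surjective, and~$\Sh(\PT \wedge \PT') = \Sh(\PT) \wedge \Sh(\PT')$ for all binary $m$-painted $n$-trees~$\PT$ and~$\PT'$.
\end{proposition}

\begin{proof}
By~\eqref{eq:factorization}, we have~$\Sh(\tree(w(\LS))) = \LS$, which gives surjectivity.
The description of rotations by swaps shows that~$\tree$ is order preserving.
Together with~\eqref{eq:factorization} and Lemma~\ref{lem:monotone}, it shows that~$\Sh$ is order preserving too.

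We claim that~$\tree(w(\Sh(\PT))) \le \PT$.
Take~$\sigma$ with~$\tree(\sigma) = \PT$, so that~$\sigma$ is a linear extension of~$\preccurlyeq_{\Sh(\PT)}$.
Treat the letters~$p \in M$ of~$\Sh(\PT)$ in decreasing order, sliding each to the right until it stands just before~$p+1$.
This is possible since, at that moment, the letters~$p+1, \dots, h(p)$ form a factor and~$p$ still precedes~$h(p)$.
The heads keep their relative order, so we end at~$w(\Sh(\PT))$.
Each elementary step replaces a factor~$pq$ by~$qp$, with~$p+1$ further to the right.
If~$q < p$, this step goes down in the weak order.
If~$q > p$, it does not change the tree: otherwise~$p$ would be the left child of~$q$, so~$p+1$ would lie in the right subtree of~$p$ and precede~$p$.
This proves the claim.

It follows that~$\LS \le \Sh(\PT)$ if and only if~$\tree(w(\LS)) \le \PT$: apply~$\tree \circ\, w$ and the claim in one direction, and~$\Sh$ in the other.
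Hence~$\LS \le \Sh(\PT \wedge \PT')$ if and only if~$\LS \le \Sh(\PT)$ and~$\LS \le \Sh(\PT')$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Hochschild polytopes}
\label{sec:polytopes}

We first state the geometric results (Section~\ref{subsec:statements}) and then derive them from Lemma~\ref{lem:partition} (Section~\ref{subsec:proofs}).
Nothing here depends on Sections~\ref{subsec:lattice} and~\ref{subsec:shadow}.
We write~$(\bv{e}_i)_{i \in [d]}$ for the standard basis of~$\R^d$, and~$\one_J := \sum_{i \in J} \bv{e}_i$.

\subsection{Facets, vertices and edges}
\label{subsec:statements}

For~$J \subseteq [d]$, let~$f_J(\bv{x}) := \dotprod{\one_J}{\bv{x}} - \binom{|J|+1}{2}$.

\begin{definition}
\label{def:polytope}
Let~$\cJ$ consist of the closed sets other than~$\varnothing$ and~$[d]$, and of the singletons~$\{p\}$ for~$m < p < d$.
The \defn{$(m,n)$-Hochschild polytope} is
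\[
\HP := \big\{ \bv{x} \in \R^d \;\big|\; f_{[d]}(\bv{x}) = 0 \text{ and } f_J(\bv{x}) \ge 0 \text{ for all } J \in \cJ \big\}.
\]
For a shade~$\LS$, we set~$\cN(\LS) := \{J_1, \dots, J_{k-1}\} \cup \{ \{p\} \mid p \in M \} \subseteq \cJ$ and
\[
F(\LS) := \big\{ \bv{x} \in \HP \;\big|\; f_J(\bv{x}) = 0 \text{ for all } J \in \cN(\LS) \big\}.
\]
\end{definition}

The singletons~$\{p\}$ with~$m < p < d$ are not closed, so~$\cN(\LS)$ determines~$\LS$.
The rank of~$\LS$ is~$d-1-|\cN(\LS)|$, and by~(a) and~(b), each~$J \in \cJ$ gives exactly one shade with~$\cN(\LS) = \{J\}$.
Our inequalities are thus indexed by the shades of rank~$d-2$, and they are those of~\cite[Sect.~2.3]{PP25}.

\begin{remark}
\label{rem:multiplihedron}
By~\cite[Sect.~3]{CP24}, the $(m,n)$-multiplihedron lies in the hyperplane~$f_{[d]} = 0$ and has the facet inequalities
\[
\dotprod{\one_{A \cup B}}{\bv{x}} \ge \binom{|A|+1}{2} + |A| \cdot |B| + \sum_r \binom{|B_r|+1}{2}.
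\]
Here~$A$ is a set of lights and~$B$ is a set of dark letters with maximal intervals~$B_r$, such that~$\varnothing \ne A \cup B \ne [d]$ and~$B$ is an interval if~$A = \varnothing$.
When~$A \cup B \in \cJ$, the set~$B$ is empty or an interval, and this inequality reads~$f_{A \cup B} \ge 0$.
So~$\HP$ is obtained from the multiplihedron by discarding facet inequalities.
\end{remark}

We next attach a point to every shade.
For unary shades, this is the rule of~\cite{Pil17} which counts the paths of a tree by their topmost vertex, in the spirit of J.-L.~Loday~\cite{Lod04}.

\begin{definition}
\label{def:point}
Let each pair of distinct letters give one unit to its member on the higher level of~$\LS$, or half a unit to each member if they are on the same level.
Then let each letter pass all it has received to its head.
The $i$th coordinate of~$\bv{a}(\LS)$ is $1$ plus the final amount held by~$i$.
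\end{definition}

\begin{example}
Let~$\LS$ be unary.
The letters of~$M$ have coordinate~$1$.
The head~$p$ of a block of size~$s$, with~$b$ letters on lower levels, has coordinate~$1 + sb + \binom{s}{2}$.
If~$p$ is dark, then~$b$ is~$d-p$ plus the number of lights below~$p$.
These are the coordinates of~\cite[Sect.~2.3]{PP25}.
For instance, the $1$-lighted $3$-shade with blocks~$\{4\}, \{1\}, \{2,3\}$ from bottom to top gives~$(2,1,6,1)$.
\end{example}

The following statements are proved together in Section~\ref{subsec:proofs}.

\begin{proposition}
\label{prop:faces}
The set~$\HP$ is a polytope, and~$\LS \mapsto F(\LS)$ is an isomorphism from the coarsening poset to its poset of nonempty faces, sending rank to dimension.
Its vertices are the points~$\bv{a}(\LS)$ for the unary shades~$\LS$, and its facets are defined by the inequalities~$f_J \ge 0$ for~$J \in \cJ$.
\end{proposition}

\begin{proposition}
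\label{prop:fan}
The normal cone of~$F(\LS)$ is the preposet cone~$K(\LS)$.
In particular, $\HP$ is a deformed permutahedron, meaning that its normal fan coarsens the braid fan.
\end{proposition}

\begin{proposition}
\label{prop:graph}
Orient the edges of~$\HP$ along~$\bv{\omega} := \sum_{i \in [d]} (d+1-2i) \, \bv{e}_i$.
There is an edge from~$\bv{a}(\LS)$ to~$\bv{a}(\LS')$ if and only if a right rotation transforms~$\LS$ into~$\LS'$.
\end{proposition}

\subsection{Proof of Propositions~\ref{prop:faces}, \ref{prop:fan} and~\ref{prop:graph}}
\label{subsec:proofs}

We find the inequalities which are tight at~$\bv{a}(\LS)$, and then maximize an arbitrary linear functional.

\begin{lemma}
\label{lem:point}
For any shade~$\LS$, the point~$\bv{a}(\LS)$ lies in~$\HP$, and the sets~$J \in \cJ$ with~$f_J(\bv{a}(\LS)) = 0$ are exactly those of~$\cN(\LS)$.
\end{lemma}

\begin{proof}
The coordinates sum to~$d + \binom{d}{2}$, so that~$f_{[d]}(\bv{a}(\LS)) = 0$.
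If~$J = \{p\}$ with~$p \in M$, then~$p$ keeps nothing and~$f_J(\bv{a}(\LS)) = 0$.
Any other~$J \in \cJ$ contains the heads of its letters, so it keeps the $\binom{|J|}{2}$ units of the pairs contained in~$J$.
Hence~$f_J(\bv{a}(\LS))$ is the amount that~$J$ collects from the remaining pairs, which is nonnegative.
If it is zero, then every letter of~$J$ is strictly lower than every letter outside~$J$, so~$J$ is some~$J_\ell$.
Conversely, it is zero for~$J = J_\ell$, as the units of the remaining pairs stay above level~$\ell$.
\end{proof}

\begin{lemma}
\label{lem:maximize}
For~$\bv{c} \in K^\circ(\LS)$, the functional~$\dotprod{\bv{c}}{\cdot}$ has a maximum on~$\HP$, attained exactly on~$F(\LS)$.
\end{lemma}

\begin{proof}
With the notation of~\eqref{eq:openCone},
\[
\bv{c} = \gamma_k \one_{[d]} - \sum_{\ell < k} (\gamma_{\ell+1} - \gamma_\ell) \, \one_{J_\ell} - \sum_{p \in M} (\gamma_{\lambda(p)} - c_p) \, \bv{e}_p
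= \gamma_k \one_{[d]} - \sum_{J \in \cN(\LS)} \alpha_J \one_J,
\]
where all~$\alpha_J$ are positive.
Since~$\bv{a}(\LS) \in F(\LS)$ by Lemma~\ref{lem:point}, every~$\bv{x} \in \HP$ satisfies
\[
\dotprod{\bv{c}}{\bv{a}(\LS)} - \dotprod{\bv{c}}{\bv{x}} = \sum_{J \in \cN(\LS)} \alpha_J f_J(\bv{x}) \ge 0,
\]
with equality if and only if~$\bv{x} \in F(\LS)$.
\end{proof}

\begin{proof}[Proof of Propositions~\ref{prop:faces} and~\ref{prop:fan}]
By Lemmas~\ref{lem:partition} and~\ref{lem:maximize}, every linear functional has a maximum on the polyhedron~$\HP$.
It is thus a polytope, and its nonempty faces are the sets~$F(\LS)$.
These faces are distinct, since Lemma~\ref{lem:point} recovers~$\cN(\LS)$ as the set of inequalities which are tight on all of~$F(\LS)$.
Therefore~$K^\circ(\LS)$ is the set of all vectors whose maximizing face is~$F(\LS)$, and its closure~$K(\LS)$ is the normal cone of~$F(\LS)$.
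As~$i \preccurlyeq_\LS j$ holds exactly when~$c_i \le c_j$ throughout~$K(\LS)$, we get
\[
F(\LS) \subseteq F(\LS') \iff K(\LS) \supseteq K(\LS') \iff {\preccurlyeq_\LS} \subseteq {\preccurlyeq_{\LS'}}.
\]
Finally, $\dim F(\LS) = d - \dim K(\LS) = d - k - |M|$ is the rank of~$\LS$.
So the vertices are the faces~$F(\LS) = \{\bv{a}(\LS)\}$ with~$\LS$ unary, and the facets are the faces~$F(\LS)$ with~$|\cN(\LS)| = 1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
The edges are the faces~$F(\mathbb{E})$ for the shades~$\mathbb{E}$ of rank~$1$.
Such a shade has one level with two blocks~$X$ and~$Y$, with heads~$x < y$, and one block on every other level.
The cone~$K(\mathbb{E})$ spans the hyperplane~$c_x = c_y$, so the edge is parallel to~$\bv{v} := \bv{e}_x - \bv{e}_y$, and~$\dotprod{\bv{\omega}}{\bv{v}} > 0$.
For~$\bv{c} \in K^\circ(\mathbb{E})$ and small~$\varepsilon > 0$, the edge therefore goes from~$\bv{a}(\LS)$ to~$\bv{a}(\LS')$, where~$\LS := \shade(\bv{c} - \varepsilon \bv{v})$ and~$\LS' := \shade(\bv{c} + \varepsilon \bv{v})$.
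By~\eqref{eq:openCone}, these shades agree with~$\mathbb{E}$ except that
\begin{itemize}
\item in~$\LS$, the blocks~$X$ and~$Y$ merge if~$x$ is dark, and~$X$ lies just below~$Y$ if~$x$ is a light,
\item in~$\LS'$, the block~$X$ lies just above~$Y$.
\end{itemize}
As~$\mathbb{E}$ varies, these pairs~$(\LS, \LS')$ are exactly the right rotations of Definition~\ref{def:rotations}, of type~(i), (ii) or~(iii) according to whether none, one or both of~$x, y$ are lights.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{Com21}

\bibitem[BB05]{BB05}
A.~Bj\"orner and F.~Brenti.
\newblock {\em Combinatorics of {C}oxeter groups}, volume 231 of {\em Graduate Texts in Mathematics}.
\newblock Springer, New York, 2005.

\bibitem[BW97]{BW97}
A.~Bj\"orner and M.~Wachs.
\newblock Shellable nonpure complexes and posets.~{II}.
\newblock {\em Trans. Amer. Math. Soc.}, 349(10):3945--3975, 1997.

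\bibitem[Cha20]{Cha20}
F.~Chapoton.
\newblock Some properties of a new partial order on {D}yck paths.
\newblock {\em Algebr. Comb.}, 3(2):433--463, 2020.

\bibitem[Com21]{Com21}
C.~Combe.
\newblock A geometric and combinatorial exploration of {H}ochschild lattices.
\newblock {\em Electron. J. Combin.}, 28(2), 2021.

\bibitem[CP24]{CP24}
F.~Chapoton and V.~Pilaud.
\newblock Shuffles of deformed permutahedra, multiplihedra, constrainahedra, and biassociahedra.
\newblock {\em Ann. H. Lebesgue}, 7:1535--1601, 2024.

\bibitem[CY24]{CY24}
S.~Choi and Y.~Yoon.
\newblock Real toric manifolds associated with chordal nestohedra.
\newblock Preprint, arXiv:2407.11313, 2024.

\bibitem[Edm70]{Edm70}
J.~Edmonds.
\newblock Submodular functions, matroids, and certain polyhedra.
\newblock In {\em Combinatorial Structures and their Applications}, pages 69--87. Gordon and Breach, New York, 1970.

\bibitem[FLS10]{FLS10}
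S.~Forcey, A.~Lauve, and F.~Sottile.
\newblock Hopf structures on the multiplihedra.
\newblock {\em SIAM J. Discrete Math.}, 24(4):1250--1271, 2010.

\bibitem[HLT11]{HLT11}
C.~Hohlweg, C.~Lange, and H.~Thomas.
\newblock Permutahedra and generalized associahedra.
\newblock {\em Adv. Math.}, 226(1):608--640, 2011.

\bibitem[Lod04]{Lod04}
J.-L. Loday.
\newblock Realization of the {S}tasheff polytope.
\newblock {\em Arch. Math. (Basel)}, 83(3):267--278, 2004.

\bibitem[Pil17]{Pil17}
V.~Pilaud.
\newblock Which nestohedra are removahedra?
\newblock {\em Rev. Colombiana Mat.}, 51(1):21--42, 2017.

\bibitem[PP25]{PP25}
V.~Pilaud and D.~Poliakova.
\newblock Hochschild polytopes.
\newblock {\em Math. Ann.}, 392(2):2395--2441, 2025.
\newblock Section numbers refer to arXiv:2307.05940.

\end{thebibliography}

\end{document}
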